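\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Arb}{Arb}

\begin{document}
\title{Fox's trapezoidal conjecture via long twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Alexander polynomials of alternating links by comparing them with generalized Alexander polynomials of Eulerian digraphs. We show that every connected alternating diagram satisfies Fox's trapezoidal conjecture once each crossing is replaced by a long enough coherent twist, with no condition on the relative lengths of the twists. We also show that, for each bound on the twist number, the conjecture reduces to a finite computation. Finally, the conjecture for links whose genus is large compared with their twist number is equivalent to a four-term skein inequality. We prove this inequality for a class of diagrams containing all alternating Murasugi sums of two special diagrams. The full conjecture remains open.
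\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be a connected oriented alternating link diagram in $S^2$, with $n$ crossings and $s$ Seifert circles. Crowell \cite{Cr} and Murasugi \cite{Mu} showed that, up to a unit,
\[
\Delta_D(-t)=a_0+a_1t+\dots+a_dt^d,\qquad d=n-s+1,\quad a_k=a_{d-k}>0 .
\]
For a knot, $d$ is twice the genus. Fox \cite{Fox} conjectured that $D$ is always \emph{trapezoidal}, that is, for some $k$,
\[
a_0<a_1<\dots<a_k=\dots=a_{d-k}>\dots>a_d .
\]

For a special diagram, $\Delta_D(-t)$ is the generalized Alexander polynomial of a flat vector arrangement \cite{KMP}. Such polynomials are log-concave by work of Setiabrata \cite{Se} and Gao--Yuan \cite{GY2}. This paper uses them to study diagrams that are not special. We do not settle Fox's conjecture. Our first two results, however, put no restriction on how the Seifert circles are nested or how the special pieces are glued.

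\subsection*{Long twists}
A \emph{twist} is a chain of one or more crossings joined by bigons. It is \emph{coherent} if its two strands run in the same direction. Let $E$ be the set of crossings of $D$. For $\ell\in\ZZ_{\ge0}^E$, let $D(\ell)$ be the alternating diagram in which each crossing $c$ is replaced by a coherent twist of $\ell_c$ crossings of the same sign. Here $\ell_c=0$ means the oriented smoothing.

\begin{thm}\label{thm:long}
There is a computable function $N_1$ with the following property. If $D$ has $n$ crossings and $\ell_c\ge N_1(n)$ for all $c$, then $D(\ell)$ is trapezoidal.
\end{thm}

Say that a diagram \emph{has at most $\tau$ twists} if its crossings can be partitioned into at most $\tau$ twists, coherent or not.

\begin{thm}\label{thm:finite}
There is a computable function $N_2$ with the following property. If some connected alternating diagram with at most $\tau$ twists is not trapezoidal, then there is such a diagram with at most $N_2(\tau)$ crossings.
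\end{thm}

The volume of a hyperbolic alternating link bounds its twist number \cite{La}. So for each $V$, Fox's conjecture for all hyperbolic alternating links of volume at most $V$ follows from a finite computation, unless that computation produces a counterexample to the conjecture. Our bounds are very large, and we have not tried to optimize them.

\subsection*{A four-term inequality}
Put $F_D=\sum_ka_kq^{2k-d}$, and put $F_D=0$ if $D$ is disconnected. Write $D_c$ for the oriented smoothing at $c$. For distinct crossings $b,c$, define
\[
\Theta_{b,c}(D)=F_D+F_{D_{bc}}-q^{-1}F_{D_b}-qF_{D_c}.
\]
Give the regions of $D$ their Alexander numbering, which goes up by one on crossing a strand from left to right. The four corners of a crossing then have indices $k-1,k,k,k+1$, and we call $k$ its \emph{level}.

\begin{thm}\label{thm:four}
If the levels of $b$ and $c$ differ by $0$, $1$ or $3$, then $\Theta_{b,c}(D)$ has nonnegative coefficients.
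\end{thm}

\begin{thm}\label{thm:genus}
There is a computable function $N_3$ such that every connected alternating diagram with at most $\tau$ twists, at most two levels, and $d\ge N_3(\tau)$ is trapezoidal. This statement holds without the restriction on levels if and only if $\Theta_{b,c}(D)$ has nonnegative coefficients for all $D,b,c$.
\end{thm}

Special diagrams have one level. Closed $3$-braids have two, and a diagrammatic Murasugi sum of two special diagrams, of any length, has at most two. We do not know the inequality when the levels differ by $2$.

\subsection*{Connection with earlier work}
Fox's conjecture is known for special alternating links \cite{HMV}, for their diagrammatic Murasugi sums of length at most two \cite{AJK,MSV,CFHKT}, for knots of genus at most four \cite{St}, for closed alternating $3$-braids \cite{Sta}, and for weaving links \cite{DRSS}. See \cite{CFHKT} for further cases.

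The closest result to Theorem~\ref{thm:long} is that of Azarpendar--Juh\'asz--K\'alm\'an \cite{AJK}, who treat diagrams in which one coherent twist outweighs everything else. Lemma~\ref{lem:class} is a version of their theorem. The closest result to Theorem~\ref{thm:finite} is Stoimenow's reduction to finitely many generating diagrams in each genus \cite{St}. It shortens the twists that are not coherent, as in Lemma~\ref{lem:anti}. Our task is to shorten the coherent twists, which change the genus. We shorten two at a time, a move that Stanggassinger \cite{Sta} uses for $3$-braids.

\subsection*{Trapezoids from Eulerian digraphs}
The long twists of $D(\ell)$ form an Eulerian digraph $\Gamma$, whose generalized Alexander polynomial approximates $F_{D(\ell)}$ up to scale. This decides Fox's inequalities except where the approximating sequence is nearly flat. We classify these nearly flat situations. In each of them, either one class of twists controls the relevant coefficients, or their second differences are given exactly by $-\Theta_{b,c}-\Theta_{c,b}$ for two long twists $b,c$. This expression does not change when both twists are shortened.

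\subsection*{Roadmap of the paper}
Section~\ref{sec:bg} recalls the state sums we use. Section~\ref{sec:cuts} gives exact formulas for one and for two twists. Section~\ref{sec:euler} gives lower bounds for Eulerian digraphs. Theorems~\ref{thm:long} and~\ref{thm:finite} are proved in Section~\ref{sec:long}, and Theorems~\ref{thm:four} and~\ref{thm:genus} in Section~\ref{sec:four}.

\section{Background}\label{sec:bg}

\subsection*{Slopes}
Let $\mu=q-q^{-1}$, let $[k]=(q^k-q^{-k})/\mu$, and write $\overline P(q)=P(q^{-1})$. The \emph{slope} of $P$ at $x$ is the coefficient of $q^x$ in $\mu P$. If $P=\overline P$, the slope is an odd function of $x$, and for $x>0$ it is the coefficient of $[x]$ in the expansion of $P$ in the basis $[1],[2],\dots$. Write $P\succeq P'$ if $P-P'$ is a nonnegative combination of this basis. Such combinations are closed under products, by the Clebsch--Gordan rule
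\begin{equation}\label{eq:cg}
[k][l]=\sum_{\substack{|k-l|<y<k+l\\ y\equiv k+l+1\ (2)}}[y].
\end{equation}

Let $g(x)$ be the slope of $F_D$, so that $g(d+1-2k)=a_k-a_{k-1}$. A \emph{position} is an integer $x\equiv d+1\pmod 2$ with $1\le x\le d+1$. It is \emph{good} if either $g(x)>0$, or $g(y)=0$ for all $0<y\le x$. Otherwise it is \emph{bad}. Then $D$ is trapezoidal if and only if all positions are good. The position $d+1$ is always good.

\subsection*{Arborescences}
Let $\Omega$ be a digraph whose edge weights $w$ form a \emph{circulation}: at each vertex the incoming and outgoing weights have the same sum. Weights may have any sign. The Laplacian has zero row and column sums, so its cofactors agree. By the matrix-tree theorem, the total weight $\Arb(\Omega)$ of spanning trees directed towards a root is therefore independent of the root. Contracting edges preserves circulations. Rooting at $u$ and following the tree from $v$ gives
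\begin{equation}\label{eq:path}
\Arb(\Omega)=\sum_{Q}w(Q)\Arb(\Omega/Q),
\end{equation}
where $Q$ runs over the simple directed paths from $v$ to $u$.

\subsection*{Kauffman's state sum}
A crossing has an incoming corner, an outgoing corner and two side corners. Since $D$ is alternating, we can choose the checkerboard coloring so that the incoming and outgoing corners are black at positive crossings and white at negative crossings. Let $G$ and $G^*$ be the black and white Tait graphs. Both have edge set $E=E_+\sqcup E_-$.

Direct each positive edge in $G$ from its incoming to its outgoing corner, and each negative edge in $G^*$ from its outgoing to its incoming corner. The two kinds of corner alternate around each region. So at every vertex of $G$ or $G^*$, the indegree equals the outdegree.

Choose two adjacent regions as the roots of $G$ and $G^*$. For a spanning tree $T$ of $G$, let
\[
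B(T)=(E_+\setminus T)\cup(E_-\cap T).
\]
Each $c\notin B(T)$ is a directed edge of $T$ or of the dual tree. Put $\eps_c(T)=1$ if it points towards the root and $\eps_c(T)=-1$ otherwise. Kauffman's state sum has no cancellation for alternating diagrams \cite{Ka,OS}, and it reads $F_D=\sum_T\prod_{c\notin B(T)}q^{\eps_c(T)}$ for every choice of roots.

Twisting replaces a directed edge by a directed path, and contracts it if $\ell_c=0$. A spanning tree omits at most one edge of that path, and the $\ell_c$ possible omissions have total weight $[\ell_c]$. Hence
\begin{equation}\label{eq:state}
F_\ell:=F_{D(\ell)}=\sum_T\ \prod_{c\in B(T)}[\ell_c]\prod_{c\notin B(T)}q^{\eps_c(T)\ell_c}.
\end{equation}

\begin{lem}\label{lem:anti}
Let $D$ have at most $\tau$ twists. There are finitely many connected alternating diagrams $D_i(\ell^i)$, where $D_i$ has at most $2\tau$ crossings and $\ell^i$ is positive, such that $D$ is trapezoidal if they all are. Each $D_i(\ell^i)$ has at most $\tau$ twists, degree at least $d-\tau$, and no more levels than $D$.
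\end{lem}
\begin{proof}
A twist that is not coherent is a family of parallel directed edges with alternating directions. Suppose one has at least three crossings. Let $D'$ be obtained by removing two of them. Let $D''$ be obtained by smoothing one and undoing the remaining kinks of that twist. Sorting trees by whether they use one of the two removed edges gives
\[
F_D=F_{D'}+[2]F_{D''}.
\]
The diagram $D'$ has degree $d$. The diagram $D''$ has at most $\tau-1$ twists, and is disconnected or has degree $d-1$. Multiplication by $[2]$ preserves trapezoidality, as does adding polynomials of the same degree. Repeat until every twist that is not coherent has at most two crossings.
\end{proof}

\subsection*{Eulerian digraphs}
Let $\Gamma$ be a connected Eulerian digraph, with loops allowed and with positive integer edge lengths $\ell_e$. Define $f_\Gamma$ by the right side of \eqref{eq:state}, treating all edges as positive. Give $e$ the weight $q^{\ell_e}/[\ell_e]$ and add a reversed edge of weight $q^{-\ell_e}/[\ell_e]$. The two weights differ by $\mu$, so we get a circulation, and $f_\Gamma$ is its $\Arb$ times $\prod_e[\ell_e]$. Thus $f_\Gamma$ is independent of the root.

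Subdivide each $e$ into $\ell_e$ edges. Then $f_\Gamma$ is the Murasugi--Stoimenow polynomial \cite{MS} in $t=q^2$, up to a power of $q$. This is the generalized Alexander polynomial of a flat cographic arrangement \cite{KMP}, which gives the following.

\begin{thm}[\cite{Se,GY2}]\label{thm:lc}
The coefficients of $f_\Gamma$, as a polynomial in $q^2$ up to a monomial, are log-concave.
\end{thm}

\section{Cuts and twists}\label{sec:cuts}
In this section we isolate the dependence of $F_\ell$ on one or two twists. Fix $D$ with $n$ crossings and a positive vector $\ell$. Put $\Lambda=\sum_c\ell_c$. From now on, $d$ and $g$ refer to $D(\ell)$.

Expanding the brackets in \eqref{eq:state} gives
\begin{equation}\label{eq:expand}
\mu^nF_\ell=\sum_{\eps\in\{\pm1\}^E}\kappa_\eps\, q^{\eps\cdot\ell},
\end{equation}
where $\kappa_\eps$ is independent of $\ell$ and has exponents in $[-n,n]$. The functions $\ell\mapsto q^{\eps\cdot\ell}$ are linearly independent, so $\kappa_\eps$ does not depend on the roots.

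\begin{defn}
A \emph{pure cut} is a nonempty edge cut of $G$ contained in $E_+$, or of $G^*$ contained in $E_-$. A sign vector $\eps$ is \emph{admissible} if, after reversing the edges with $\eps_c=-1$, every pure cut has edges in both directions.
\end{defn}

\begin{lem}\label{lem:adm}
If $\eps$ is not admissible, then $\kappa_\eps=0$.
\end{lem}
\begin{proof}
Suppose that, after the reversal, all edges of a pure cut point out of a vertex set $U$. Put the root in $U$. Every spanning tree has an edge $c$ of the cut along which the path to the root enters $U$. Then $\eps_c(T)=-\eps_c$, so no tree contributes to $\kappa_\eps$.
\end{proof}

Before any reversal, a pure cut has equally many edges in each direction. Say that two crossings lie in the same \emph{class} if they are equal or form a pure cut. This is transitive because cuts are closed under symmetric difference. An admissible $\eps$ is constant on each class, so $F_\ell$ depends only on the total length of each class. Let $\nu$ be the largest such length.

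\begin{lem}\label{lem:class}
There is a Laurent polynomial $A=\sum A_iq^i$, with nonnegative coefficients and exponents in $[\nu-\Lambda,\Lambda-\nu]$, such that
\begin{equation}\label{eq:A}
g(y)=A_{y-\nu}-A_{-y-\nu}\qquad\text{for all }y.
\end{equation}
Every position $x>\Lambda-2\nu$ is good.
\end{lem}
\begin{proof}
Move the whole length of a longest class onto one of its crossings $c$. Take as roots the tail of $c$ and a side region of $c$. Then \eqref{eq:state} becomes
\begin{equation}\label{eq:split}
F_\ell=q^{-\nu}A'+[\nu]A,
\end{equation}
where $[\nu]A$ collects the trees with $c\in B(T)$. Neither $A$ nor $A'$ involves $\nu$. The expression \eqref{eq:split} is symmetric for every value of $\nu$, so $\mu F_\ell=q^\nu A-q^{-\nu}\overline A$. This is \eqref{eq:A}.

Replace the twist at $c$ by the crossingless tangle that joins its two side regions. Then $A$ is a sum over all Kauffman states of the resulting connected diagram, with the inherited corner weights. By the clock theorem \cite{Ka}, any two states are connected by moves that take two markers to adjacent corners. Each move changes the exponent by $0$ or $\pm2$. So the exponents of $A$ form a progression of step $2$.

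If $x>\Lambda-2\nu$, then $g(x)=A_{x-\nu}\ge0$ and $A_{d+1-\nu}=a_0>0$. If $g(x)=0$, it follows that $A_i=0$ for all $i\le x-\nu$. Hence $g$ vanishes on $[0,x]$.
\end{proof}

Now fix distinct $b,c\in E$. For $\alpha,\beta\in\{\pm1\}$, let $\mu^{n-2}W_{\alpha\beta}$ be the part of \eqref{eq:expand} with $\eps_b=\alpha$ and $\eps_c=\beta$. Checking each term gives
\[
W_{\alpha\beta}=\alpha\beta\left(q^{\alpha+\beta}F_\ell-q^\beta F_{\ell-\mathbf 1_b}-q^\alpha F_{\ell-\mathbf 1_c}+F_{\ell-\mathbf 1_b-\mathbf 1_c}\right).
\]
In particular $W_{+-}=-\Theta_{b,c}$, where $\Theta_{b,c}$ is computed in $D(\ell)$ using one crossing from each twist. Therefore
\begin{equation}\label{eq:two}
\mu^2F_\ell=W_{++}+\overline{W_{++}}-\Theta_{b,c}-\overline{\Theta_{b,c}} .
\end{equation}
Here $W_{++}$ depends on $\ell_b,\ell_c$ only through a factor $q^{\ell_b+\ell_c}$, and $\Theta_{b,c}$ only through a factor $q^{\ell_b-\ell_c}$.

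\begin{defn}
The pair $b,c$ is \emph{dominant at $x$} if $\eps\cdot\ell>x+2$ for all admissible $\eps$ with $\eps_b=\eps_c=1$.
\end{defn}

\begin{lem}\label{lem:dom}
Let $b,c$ be dominant at a position $x$.
\begin{enumerate}
\item If $\Theta_{b,c}$ has nonnegative coefficients, then $x$ is good.
\item If $x$ is bad and $\ell_b,\ell_c\ge2$, then $x$ is a bad position for $D(\ell-\mathbf 1_b-\mathbf 1_c)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:adm}, the exponents of $\mu^{n-2}W_{++}$ exceed $x+2-n$, so those of $W_{++}$ exceed $x$. For $|i|\le x-1$, equation \eqref{eq:two} shows that $g(i+1)-g(i-1)$ is the coefficient of $q^i$ in $\Theta_{b,c}+\overline{\Theta_{b,c}}$. Since $g$ is odd, this proves (1).

The exponents of $W_{++}$ have the parity of $d$, so they are at least $x+1$. Moreover each tree has $B(T)\ne\emptyset$, because the directed edges of $G$ or of $G^*$ contain a cycle. So $\kappa_\eps$ in fact has exponents in $[1-n,n-1]$, and those of $W_{++}$ are at least $x+3$. Shortening both twists multiplies $W_{++}$ by $q^{-2}$ and preserves $\Theta_{b,c}$. It therefore preserves $g$ on $[-x,x]$. A bad position satisfies $x\le d-1$, so $x$ is still a position. This proves (2).
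\end{proof}

\section{Slopes for Eulerian digraphs}\label{sec:euler}
The goal of this section is a lower bound for the slopes of $f_\Gamma$. Their nonnegativity is due to Gao--Yuan \cite{GY1}. We use a recursion modeled on the decomposition of a zonotope into cones over its facets, and claim no novelty for it.

A \emph{flag} of $\Gamma$ is obtained by contracting a directed cycle, then a directed cycle of the result, and so on until no edges remain. It has $j$ steps, where $j$ is the cycle rank of $\Gamma$. Its \emph{sides} $\lambda_1,\dots,\lambda_j$ are the lengths of the contracted cycles. They sum to the total length $\Lambda_\Gamma$.

\begin{lem}\label{lem:flag}
For every flag, $f_\Gamma\succeq\prod_{i=1}^j\frac{\lambda_i}{\Lambda_\Gamma}[\lambda_i]$.
\end{lem}
\begin{proof}
For a path or cycle of the underlying graph, traversed in a given direction, let $\lambda$ denote its forward length minus its backward length. Let $e$ go from $u$ to $v\neq u$. Applying \eqref{eq:path} in both directions gives
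\[
f_\Gamma=\sum_Qq^{\lambda(Q)}f_{\Gamma/Q}=\sum_Qq^{-\lambda(Q)}f_{\Gamma/Q},
\]
where $Q$ runs over the paths from $v$ to $u$ in the underlying graph. Multiply the two sums by $q^{\ell_e}$ and $q^{-\ell_e}$ and subtract. The term $Q=e$ cancels. In every other term, $e$ is a loop of $\Gamma/Q$ and contributes $[\ell_e]$. Hence
\[
f_\Gamma=\sum_{C\ni e}[\lambda(C)]f_{\Gamma/C},
\]
where each cycle $C$ is traversed in the direction of $e$. This also holds if $e$ is a loop. Multiplying by $\ell_e$ and summing over $e$ gives
\[
\Lambda_\Gamma f_\Gamma=\sum_C\lambda(C)[\lambda(C)]f_{\Gamma/C}.
\]
We have $\lambda[\lambda]\succeq0$ for every integer $\lambda$. By induction all terms are $\succeq0$. Keep only the first cycle of the flag, and iterate.
\end{proof}

\begin{lem}\label{lem:polygon}
For $j\ge3$ there is a computable $\gamma_j>0$ with the following property. Let $\delta\ge3^j$, and let $\lambda_1,\dots,\lambda_j\ge\delta$ and $x\ge1$ be integers with $x\equiv\sum\lambda_i-j+1\pmod2$. Suppose each of $\lambda_1,\dots,\lambda_j,x$ is at most the sum of the others minus $\delta$. Then the slope of $\prod_i[\lambda_i]$ at $x$ is at least $\gamma_j\min(x,\delta)\,\delta^{j-3}$.
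\end{lem}
\begin{proof}
Expand $[\lambda_1][\lambda_2]$ by \eqref{eq:cg}. Let $S$ and $S'$ be the sum and the maximum of $\lambda_3,\dots,\lambda_j,x$. The interval
\[
J=[\,|\lambda_1-\lambda_2|,\ \lambda_1+\lambda_2\,]\cap[\,2S'-S,\ S\,]
\]
has length at least $\min(\delta,2(S-S'))$. If $j=3$, the slope is half the length of $J$, so we may take $\gamma_3=1/2$.

If $j\ge4$, then $J$ has length at least $\delta$. Its middle third contains at least $\delta/12$ integers $y$ of the parity required in \eqref{eq:cg}. For each of them, $y,\lambda_3,\dots,\lambda_j$ and $x$ satisfy the hypotheses with $\delta/3$. So we may take $\gamma_j=\gamma_{j-1}/(12\cdot3^{j-3})$.
\end{proof}

\section{Long twists}\label{sec:long}
We now prove Theorems~\ref{thm:long} and~\ref{thm:finite}. For a nonempty set $H\subseteq E$, thought of as the set of long twists, put
\[
H_\pm=H\cap E_\pm,\qquad m=\min_{c\in H}\ell_c,\qquad \rho=n+\sum_{c\notin H}\ell_c .
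\]
Let $\Gamma_+=G/(E\setminus H_+)$ and $\Gamma_-=G^*/(E\setminus H_-)$. Glue these at their roots to get an Eulerian digraph $\Gamma$ with edge set $H$, and let $j$ be its cycle rank. Cuts of $\Gamma_\pm$ are pure cuts. So an admissible $\eps$ leaves edges in both directions across every cut of $\Gamma$.

The norms below are those of coefficient sequences.

\begin{lem}\label{lem:approx}
There are $M>0$ and $K\in\{M,\frac M2[2]\}$ such that the exponents of $Kf_\Gamma$ have the parity of $d$ and, for $p\in\{1,2\}$ with $j\ge p+2$,
\[
\|\mu^p(F_\ell-Kf_\Gamma)\|_\infty\le2^{n+3}M\rho\,\Lambda^{j-p-2}.
\]
\end{lem}
\begin{proof}
We have $\|\mu[k]\|_1=2$, $\|[k]\|_\infty=1$ and $\|[k]\|_1=k$. So $\|\mu^p\prod[k_i]\|_\infty$ is at most $2^p$ times the product of the $k_i$ with any $p+1$ of them omitted.

Every tree satisfies $|B(T)\cap H|\le j$. Call $T$ \emph{tight} if equality holds. The tight trees are the spanning trees of maximum weight when $H_-$, $E\setminus H$ and $H_+$ have weights $1$, $0$ and $-1$. By the greedy algorithm, such a tree amounts to independent choices of a spanning tree $T'$ of $\Gamma$ and a maximal forest of $(G\setminus H_+)/H_-$.

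The tight trees therefore contribute $\sum_{T'}w(T')K_{T'}$ to \eqref{eq:state}. Here $w(T')$ is the summand of $f_\Gamma$, and $K_{T'}$ has nonnegative coefficients and exponents of fixed parity in $[-\rho,\rho]$. The number $M=K_{T'}(1)$ is independent of $T'$. Choose $K$ with the same parity. Then $K_{T'}-K=\mu S_{T'}$ with $\|S_{T'}\|_1\le M\rho$. Since $w(T')$ has $j$ brackets,
\[
\|\mu^pw(T')(K_{T'}-K)\|_\infty\le2^{p+1}M\rho\,\Lambda^{j-p-2}.
\]

Now let $|B(T)\cap H|=j-i$ with $i\ge1$. At most $i$ weight-increasing exchanges turn $T$ into a tight tree $T_0$, and each involves at most one edge outside $H$. So the brackets of $T$ fall into three groups:
\begin{itemize}
\item $j-i$ brackets from $H$;
\item at most $i$ brackets of length at most $\rho$, padded with copies of $[1]$ to exactly $i$;
\item brackets from $B(T_0)\setminus H$, whose lengths have product at most $M$.
\end{itemize}
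Omit $p+1$ brackets from the first two groups, keeping one from the second. This bounds the contribution of $T$ by $2^pM\rho\,\Lambda^{j-p-2}$. There are at most $2^n$ trees.
\end{proof}

Call a connected Eulerian digraph a \emph{necklace} if it is a union of two edge-disjoint directed cycles and contains no three. Every directed cycle of a necklace passes through every vertex of outdegree two, since otherwise two more cycles would remain after removing it. So the two cycles visit their common vertices in the same cyclic order. Thus a necklace is a cyclic chain of pairs of parallel directed paths.

\begin{prop}\label{prop:main}
For all $n$ and $R\ge1$ there is a computable $\eta=\eta(n,R)\in(0,\frac1{100}]$ with the following property. Suppose $\Lambda\le Rm$ and $\rho\le\eta m$, and let $x$ be a bad position. Then one of the following holds:
\begin{enumerate}
\item[(A)] $x+\Lambda-2\nu<m/5$;
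\item[(B)] $\Gamma$ is a necklace, or $j=3$.
\end{enumerate}
Moreover, some pair $b,c\in H$ is dominant at $x$.
\end{prop}
\begin{proof}
Put $\delta=m/10$ and $\theta=(\Lambda_\Gamma+x-\delta)/2$. Since $m\ge n/\eta$, we have $m\ge100$, and we may assume $\delta\ge3^n$. By Lemma~\ref{lem:class},
\begin{equation}\label{eq:range}
x\le\Lambda-2\nu\le\Lambda_\Gamma-m .
\end{equation}

\emph{Case 1: some flag of $\Gamma$ has all sides at most $\theta$.}
If $j\le2$, then $\Gamma$ is one cycle, or two cycles sharing a vertex. Then $2\nu\ge\Lambda_\Gamma$, so $x\le\rho<\delta$ and $\theta<\Lambda_\Gamma/2$. This is incompatible with our flag, so $j\ge3$.

The sides of the flag satisfy the inequalities of Lemma~\ref{lem:polygon}, together with either $x$ or $x+1$. By Lemmas~\ref{lem:flag} and~\ref{lem:polygon}, the slope of $Kf_\Gamma$ at $x$ is at least
\begin{equation}\label{eq:lower}
\tfrac12\gamma_jR^{-j}M\min(x,\delta)\,\delta^{j-3}.
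\end{equation}
By Lemma~\ref{lem:approx} with $p=1$, the slope of $F_\ell-Kf_\Gamma$ is at most $2^{n+3}M\rho\Lambda^{j-3}$ in absolute value. This slope is an odd function, so if $j\ge4$ the case $p=2$ also bounds it by $2^{n+3}xM\rho\Lambda^{j-4}$.

Recall that $\Lambda\le10R\delta$ and $\rho\le10\eta\delta$. Choose $\eta$ so small that \eqref{eq:lower} exceeds the first bound when $x\ge\delta$, and the second when $x<\delta$, for all $j\le n$. Since $g(x)\le0$, we conclude that $j=3$ and $x<\delta$. So (B) holds.

As $\sum_v(\mathrm{outdeg}(v)-1)=2$, there are two possible shapes for $\Gamma$.
\begin{itemize}
\item Its blocks are three directed cycles. Take $b$ and $c$ in the two longest. An admissible $\eps$ is constant on each cycle, so $\eps_b=\eps_c=1$ forces $\eps\cdot\ell\ge m-\rho$.
\item It is a necklace with two pairs of paths. Take $b$ and $c$ on the two paths of a pair containing a longest path. An admissible $\eps$ is constant on each path. If $\eps_b=\eps_c=1$, it is also positive on one path of the other pair. So $\eps\cdot\ell\ge2m-\rho$.
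\end{itemize}
Both bounds exceed $x+2$, so $b,c$ is dominant.

\emph{Case 2: every flag has a side longer than $\theta$.}
Contract directed cycles of length at most $\theta$ for as long as possible. The result $\Gamma'$ still has edges, and all its directed cycles are longer than $\theta$.

Suppose $\Gamma'$ is a single cycle. Its edges lie in one class, so $\nu>\theta$. Hence $x+\Lambda-2\nu<\rho+\delta$, and (A) holds. By \eqref{eq:range}, $\Lambda-\nu\ge\nu>\rho$. So there are $b\in H$ in a longest class and $c\in H$ outside it. If $\eps$ is admissible and $\eps_b=\eps_c=1$, then
\[
\eps\cdot\ell\ge2\nu+2m-\Lambda>x+m .
\]

Suppose $\Gamma'$ is not a single cycle. Its length then exceeds $2\theta>\Lambda_\Gamma-m$, so nothing was contracted. Since $3\theta>\Lambda_\Gamma$, the digraph $\Gamma$ is a necklace, and (B) holds. Take $b$ and $c$ on the two paths of one pair. An admissible $\eps$ with $\eps_b=\eps_c=1$ is positive on at least one path of every other pair. So it is positive on a directed cycle and on at least one further edge of $H$. Hence
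\[
\eps\cdot\ell\ge2(\theta+m)-\Lambda>x+m .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:main}
There is a computable $R^*=R^*(n)$ with the following property. If $\Lambda\ge R^*$, then every bad position has a dominant pair $b,c$ with $\ell_b,\ell_c\ge\max(100,\Lambda/R^*)$.
\end{cor}
\begin{proof}
Order the lengths so that $\ell_1\ge\dots\ge\ell_n$. Put $R_1=n$, $\eta_i=\eta(n,R_i)$, $R_{i+1}=2nR_i/\eta_i$ and $R^*=R_{n+1}$. Note that $\Lambda\le R_1\ell_1$.

Suppose $\Lambda\le R_i\ell_i$, and let $H=\{1,\dots,i\}$. If $\rho\le\eta_i\ell_i$, apply Proposition~\ref{prop:main}. Otherwise, $\Lambda\ge R_{i+1}$ gives $n\le\eta_i\ell_i/2$. So $i<n$ and $\ell_{i+1}>\eta_i\ell_i/(2n)$, which means $\Lambda\le R_{i+1}\ell_{i+1}$. This cannot continue past $i=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lem:anti}, we may assume the counterexample is $D(\ell)$, where $D$ has $n\le2\tau$ crossings. As long as $\Lambda\ge R^*(n)$, Corollary~\ref{cor:main} and Lemma~\ref{lem:dom}(2) give a counterexample with two fewer crossings and no more twists. Take $N_2(\tau)=\max_{n\le2\tau}R^*(n)$.
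\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $N_1$ be an integer at least $\max(R^*,n/\eta(n,R^*))$. Suppose some $\ell$ with all $\ell_c\ge N_1$ has a bad position $x$, and choose it with $\Lambda$ minimal. By Corollary~\ref{cor:main} there is a dominant pair. By Lemma~\ref{lem:dom}(2) and minimality, one of its two lengths equals $N_1$. Hence $\Lambda\le R^*N_1$. So Proposition~\ref{prop:main} applies with $H=E$, $m=N_1$ and $\rho=n$.

Suppose (B) holds. We claim that every tree is tight. This is clear if all crossings have the same sign. Otherwise both $\Gamma_+$ and $\Gamma_-$ contain cycles, so a necklace has $j=2$, and in either case $j\le3$. Each $B(T)$ meets both $E_+$ and $E_-$, since these contain cycles of $G$ and $G^*$. Also $|B(T)|\equiv|E_+|+|T|\pmod2$, which is independent of $T$. Thus $|B(T)|=j$, proving the claim. It follows that $F_\ell=f_\Gamma$. By Theorem~\ref{thm:lc}, the sequence $(a_k)$ is positive, symmetric and log-concave. So it is trapezoidal, a contradiction.

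Suppose (A) holds, and let $A$ be as in \eqref{eq:split}. Consider the polynomial $\widetilde A=q^{\Lambda-\nu}A$. A crossing $e$ outside the longest class contributes $q^{\ell_e}[\ell_e]$, $q^{2\ell_e}$ or $1$ to each of its terms. Modulo $q^{2m}$ these are $q/(1-q^2)$, $0$ and $1$. So $\widetilde A$ is congruent to a sum of powers $(q/(1-q^2))^i$.

If $i=0$ occurred, then $F_\ell$ would contain $q^{1-\Lambda}$ by \eqref{eq:split}. Then $d\ge\Lambda-1$, so $D$ has only two Seifert circles. All its crossings then lie in one class, contradicting \eqref{eq:range}. So always $i\ge1$, and the coefficients of $\widetilde A$ of each parity are nondecreasing below degree $2m$. By \eqref{eq:A},
\[
g(y)=\widetilde A_{\Lambda-2\nu+y}-\widetilde A_{\Lambda-2\nu-y}.
\]
By (A), this is nonnegative and nondecreasing over the positions $y\le x$. So $x$ is good, a contradiction.
\end{proof}

\section{The four-term inequality}\label{sec:four}
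It remains to prove Theorems~\ref{thm:four} and~\ref{thm:genus}. We first write $\Theta_{b,c}$ as an arborescence sum in which only two edge weights have a negative coefficient.

Direct each edge of the diagram $D$ from its under end to its over end. Each region is then bounded by a directed closed walk. After shifting the Alexander numbering, every edge has an even region on its left.

At each crossing, give the outgoing edge to the right of the overstrand weight $t$, and the other outgoing edge weight $1$. The Laplacian is then the Wirtinger matrix evaluated at $-t$, so the arborescence sum is $\Delta_D(-t)$ up to a unit. This is Crowell's model \cite{Cr}. Now multiply the outgoing weights at each crossing of level $k$ by $t^{k-1}$. An edge between regions of indices $i$ and $i+1$ then has weight $t^i$. Equivalently,
\begin{equation}\label{eq:potential}
w(e)=\sigma(\text{left of }e)-\sigma(\text{right of }e),
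\end{equation}
where a region of index $i$ has potential $\sigma_i=(-t)^i/(1+t)$. In particular $w$ is a circulation.

Inside a coherent twist of level $k$ with $r\ge2$ crossings, the edges running one way have weight $t^k$ and those running the other way have weight $t^{k-1}$. Keep the two end crossings, and replace everything between them by a single edge of one of two kinds:
\begin{itemize}
\item a \emph{plus wire}, pointing the first way, of weight $t^k-t^{k-1}$;
\item a \emph{minus wire}, pointing the second way, of weight $t^{k-1}-t^k$.
\end{itemize}
Either choice gives a plane digraph satisfying \eqref{eq:potential}. Let $\Omega^{\alpha\beta}$ have a wire of sign $\alpha$ at $b$ and a wire of sign $\beta$ at $c$.

\begin{lem}\label{lem:wire}
With $t=q^2$, the polynomial $\Theta_{b,c}(D)$ is a power of $q$ times $\Arb(\Omega^{+-})$.
\end{lem}
\begin{proof}
Write $u=t^k$ and $v=t^{k-1}$. An arborescence that runs through the twist picks up $u^{r-1}$ or $v^{r-1}$. If it does not run through, the choices at the interior crossings sum to $(u^{r-1}-v^{r-1})/(u-v)$. So the twist acts as $u^{r-1}/(u-v)$ times the plus wire, minus $v^{r-1}/(u-v)$ times the minus wire.

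Twist only $b$ and $c$. Then $\mu^2F_\ell$ is a power of $q$ times
\[
t^{\ell_b+\ell_c-2}\Arb(\Omega^{++})-t^{\ell_b-1}\Arb(\Omega^{+-})-t^{\ell_c-1}\Arb(\Omega^{-+})+\Arb(\Omega^{--}).
\]
Let $\ell_b=2\ell_c$ be large. The four terms here lie in widely separated ranges of degrees, and so do the four terms of \eqref{eq:two}. The total span in $t$ is $\ell_b+\ell_c+O(1)$, so the outer terms are nonzero in both expressions. The terms therefore match in order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Inequalities in this proof are coefficientwise. Let $k$ and $l$ be the levels of $b$ and $c$. Since $\Theta_{c,b}=\overline{\Theta_{b,c}}$, we may assume $l-k\in\{0,1,3\}$. Let $\Omega=\Omega^{+-}$, with plus wire $e_1$ and minus wire $e_2$. All other weights are monomials. Let $L_i$ and $R_i$ be the potentials to the left and right of $e_i$.

Apply \eqref{eq:path} to the paths $Q$ from the head of $e_1$ to its tail. A path through $e_2$ has the form $Pe_2P'$, and closes up to a directed cycle $C=e_1Pe_2P'$. It contributes $w(P)w(P')w(e_2)\Arb(\Omega/C)$.

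For a path $Q$ avoiding $e_2$, apply \eqref{eq:path} again in $\Omega/Q$, to the paths $Q'$ from the head of $e_2$ to its tail. Both wires become loops, so every resulting term is nonnegative. We keep only the following terms. Given $C$ as above, let $S\ne e_2$ be a directed path from a vertex $p\in P$ to a vertex $p'\in P'$ that meets $C$ only at its ends. Let $Q$ follow $P$ up to $p$, then $S$, then $P'$ from $p'$. Let $Q'$ consist of the remaining edges of $P'$ and $P$. The pair $(Q,Q')$ determines $(C,S)$. Hence
\begin{equation}\label{eq:cycles}
\Arb(\Omega)\ge\sum_Cw(P)w(P')\bigl(X_C+w(e_2)Z_C\bigr),
\end{equation}
where $Z_C=\Arb(\Omega/C)\ge0$ and $X_C=\sum_Sw(S)\Arb(\Omega/(C\cup S))$.

Fix $C$. Delete the wires, and contract $P$ and $P'$ to two vertices. In this digraph, $X_C$ counts arborescences rooted at $P'$, and $Z_C$ counts forests rooted at $\{P,P'\}$. By planarity, the digraph is the union of a left part and a right part sharing only these two vertices. Denote the corresponding counts for the parts by $X_{\rm l},Z_{\rm l}$ and $X_{\rm r},Z_{\rm r}$. All are nonnegative, and
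\[
Z_C=Z_{\rm l}Z_{\rm r},\qquad X_C=X_{\rm l}Z_{\rm r}+X_{\rm r}Z_{\rm l}.
\]

By \eqref{eq:potential}, the net flow out of $P$ into the left part telescopes to $L_1-L_2$. Adding an edge of this weight from $P'$ to $P$ makes the left part a circulation. Compare the roots $P'$ and $P$: we find that $X_{\rm l}-(L_1-L_2)Z_{\rm l}$ counts the arborescences of the left part rooted at $P$. So $X_{\rm l}\ge(L_1-L_2)Z_{\rm l}$. In the same way, $X_{\rm r}\ge(R_2-R_1)Z_{\rm r}$. Since $w(e_2)=L_2-R_2$, we obtain
\begin{equation}\label{eq:sides}
X_C+w(e_2)Z_C\ge(L_1-R_2)Z_C
\qquad\text{and}\qquad
X_C+w(e_2)Z_C\ge(L_2-R_1)Z_C .
\end{equation}

If $l=k$, the wires have opposite weights and the same pair of potentials, so $L_1-R_2=0$. Now let $l-k\in\{1,3\}$. If $k$ is odd, then $L_1=\sigma_{k+1}$ and $R_2=\sigma_{l-1}$. If $k$ is even, then $R_1=\sigma_{k+1}$ and $L_2=\sigma_{l-1}$. So one of the two factors in \eqref{eq:sides} equals
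\[
\frac{t^{k+1}+t^{l-1}}{1+t},
\]
which is a monomial. In every case, each term of \eqref{eq:cycles} is nonnegative. Lemma~\ref{lem:wire} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Take $N_3(\tau)=N_2(\tau)+\tau$. By Lemma~\ref{lem:anti}, it suffices to treat $D(\ell)$ with $n\le2\tau$ and $\Lambda\ge R^*(n)$. By Corollary~\ref{cor:main}, a bad position has a dominant pair $b,c$. By Lemma~\ref{lem:dom}(1), $\Theta_{b,c}$ then has a negative coefficient. If there are at most two levels, they are consecutive, and this contradicts Theorem~\ref{thm:four}. If the four-term inequality always holds, the same argument works for any number of levels.

Conversely, suppose the coefficient of $q^i$ in some $\Theta_{b,c}(D)$ is negative. Twist only $b$ and $c$, with $\ell_c-\ell_b=i$. When both lengths are large, \eqref{eq:two} shows that the constant term of $\mu^2F_\ell$ is positive. That term is $-2g(1)$. So these diagrams are not trapezoidal, although they have boundedly many twists and arbitrarily large degree.
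\end{proof}

\end{document}
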